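\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{Lower Ricci Curvature, Almost Orthogonal Sums,\\ and Bi-Lipschitz Embedding of Reifenberg Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of the theorem of Colding and Naber that bounded subsets of the Reifenberg sets of a noncollapsed Ricci limit space admit bi-Lipschitz embeddings into Euclidean space. The embedding is a sum of cut-off affine functions of one harmonic chart. Its dimension stays finite because, on a small ball, all the much coarser terms together look like a single quadratic polynomial. No nonlinear iteration is needed. We also give a counterexample to the general embedding criterion behind the last step of the original proof.
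\end{abstract}

\section{Introduction}

Let $Y$ be a pointed Gromov-Hausdorff limit of complete Riemannian manifolds,
\begin{align}\label{e:limit}
(M^n_\alpha,g_\alpha,p_\alpha)\to(Y,d,p_\infty),\qquad
\Ric_{M_\alpha}\geq-(n-1),\qquad \Vol(B_1(p_\alpha))\geq v>0 .
\end{align}
Our subject is the part of $Y$ that looks Euclidean at all small scales.

\begin{definition}
The Reifenberg set $\cR_{\epsilon,r}(Y)$ consists of the $y\in Y$ with $d_{GH}(B_s(y),B_s(0^n))<\epsilon s$ for all $0<s<r$. The space $Y$ is uniform Reifenberg if each $\epsilon>0$ admits an $r>0$ with $\cR_{\epsilon,r}(Y)=Y$.
\end{definition}

Cheeger and Colding \cite{ChC2} found bi-H\"older charts around these sets when $\epsilon$ is small. We prove the following bi-Lipschitz statement, which is Theorem 1.1 of Colding and Naber \cite{CN}. The examples in that paper are independent of it, and we do not revisit them.

\begin{theorem}\label{t:main}
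There are $\bar\epsilon(n),\bar r(n)>0$ with the following property. If $Y$ is as in \eqref{e:limit}, $\epsilon\leq\bar\epsilon$ and $r\leq\bar r$, then every bounded subset of $\cR_{\epsilon,r}(Y)$ has a bi-Lipschitz embedding into some $\RR^N$. So does $Y$ itself if it is compact and uniform Reifenberg.
\end{theorem}

The argument in \cite{CN} uses distance functions to embed into $L^2(Y)$, and then cites Movahedi-Lankarani and Wells \cite{MW} to reach a finite dimension. The criterion of \cite{MW}, as stated in its abstract, says that a compact metric space with a finite measure of full support embeds into some $\RR^N$ whenever $x\mapsto d(x,\cdot)\in L^2$ is bi-Lipschitz. This is false.

\begin{theorem}\label{t:example}
There is a compact metric space $X$, with a finite Borel measure of full support, for which $x\mapsto d(x,\cdot)$ is bi-Lipschitz into $L^2(X)$ but which has no bi-Lipschitz embedding into any $\RR^N$.
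\end{theorem}

According to \cite{O2}, being a doubling subset of Hilbert space does not suffice either. The reduction of dimension is thus the real content of Theorem \ref{t:main}. Our proof is longer than the one printed in \cite{CN} because it carries out this step.

The closest earlier work is the OpenAI preprint \cite{O1}, which constructs bi-Lipschitz charts into $\RR^n$ at regular points of noncollapsed RCD spaces. Its two geometric estimates are also our inputs. One says that certain quadratic forms, attached to balls, add up to the metric. The other says that these forms nearly vanish on the difference of two almost conical points. Lemmas \ref{l:sum} and \ref{l:direction} are versions of these estimates, and the credit for them belongs to \cite{O1}. So does the use of Poisson replacements and of affine approximation of radial derivatives in the second estimate, which builds on \cite{ChC1,CJN}. We prove both lemmas in full and quote no result of \cite{CN} or \cite{O1}.

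Compared with the method as described in the introduction of \cite{O1}, there are three simplifications.
\begin{enumerate}
\item The map in \cite{O1} is the limit of a nonlinear iteration involving inverse Jacobians. Each step loses a derivative, and the iteration is closed by Gevrey bounds on derivatives of all orders and a recurrence for second derivatives. Theorem \ref{t:main} allows extra dimensions, and we use them to replace all of this by one sum and one expansion of a square. We also do not need the harmonic chart to be open.
\item For the first estimate, the Dirichlet problem on nested balls replaces corrected heat averages.
\item For the second, a Lie bracket and the geometric mean of two elementary bounds suffice, with no radial transport argument.
\end{enumerate}
Summing bump functions over nets goes back to Assouad \cite{A}. Choosing each new direction to avoid the earlier ones is an idea of Nash \cite{N}, with metric versions in \cite{DS,T}.

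\section{Proof of Theorem 1.1}

We first construct an embedding into $\ell^2$ and then fold it into a finite dimension. Assume $n\geq2$. The letters $C,c$ denote positive constants depending only on $n$, and $\delta=\delta(n)>0$ is a small number chosen last.

Until the end of the section we work on a smooth complete $(M^n,g,p)$ with $\Ric\geq-\delta$, carrying a harmonic map $u:B_{50}(p)\to\RR^n$ with Gram matrix $q=(\langle\nabla u^a,\nabla u^b\rangle)$. We assume that for all $y\in B_1(p)$ and $0<s\leq40$:
\begin{enumerate}
\item[(A)] $|\Vol(B_s(y))/\Vol(B_s(0^n))-1|\leq\delta$.
\item[(B)] After an invertible linear change of $u$, depending on $y$ and $s$, the map $u$ is a $\delta s$-Gromov-Hausdorff approximation from $B_s(y)$ to $B_s(u(y))$, and $\fint_{B_s(y)}|q-I|\leq\delta$.
\end{enumerate}
This is the known picture near a Reifenberg point. Precisely, there are $\bar\epsilon,\bar r,\kappa>0$, depending on $n$ and $\delta$, such that if $\epsilon\leq\bar\epsilon$, $r\leq\bar r$ and $y_\alpha\to y\in\cR_{\epsilon,r}(Y)$, then $(M_\alpha,(\kappa r)^{-2}g_\alpha,y_\alpha)$ satisfies these assumptions for large $\alpha$. Volume convergence \cite{C} and the Bishop-Gromov inequality give (A). By \cite{ChC1} all nearby balls are almost Euclidean and a harmonic splitting map $u$ exists. The transformation theorem \cite[Theorem 7.2(1)]{CJN} then gives (B). The linear changes in (B) may be unbounded, so these facts alone make $u$ only bi-H\"older.

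We use three standard estimates on a ball $B$ of radius $s$ in this region. Here $tB$ is the concentric ball of radius $ts$, and $t<1$ is fixed.
\begin{enumerate}
\item[(I)] If $h$ is harmonic on $B$, then $\sup_{tB}(|h|+s|\nabla h|)\leq C\fint_B|h|$. If $h\geq0$, the right side may be replaced by $C\inf_{tB}h$. See \cite{CY,SC}.
\item[(II)] There is a cutoff $0\leq\zeta\leq1$ supported in $B$, equal to $1$ on $tB$, with $s|\nabla\zeta|+s^2|\Delta\zeta|\leq C$. See \cite{ChC1}.
\item[(III)] The Dirichlet Green function of $-\Delta$ satisfies $\int_B(G_B(y,\cdot)+s|\nabla G_B(y,\cdot)|)\leq Cs^2$ for all $y\in B$. If $y\in\frac14B$, then $G_B(y,\cdot)\geq cs^{2-n}$ on $\frac12B$, and $G_B(y,\cdot)\leq Cs^{2-n}$ outside $B_{ts}(y)$.
\end{enumerate}
Estimate (III) follows from the Sobolev and Harnack inequalities \cite{SC} as in \cite{GW}. For $s=1$, the bound $\int_{\{G<\lambda\}}|\nabla G|^2\leq\lambda$ gives $\Vol\{G>\lambda\}\leq C\lambda^{-b}$ with $b>1$, and summing over dyadic levels gives the integral bound. The upper bound then follows from (I) and the maximum principle. The lower bound follows from $1=-\int G\Delta\zeta$ and the weak Harnack inequality.

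The first lemma is a Campanato-type improvement of flatness. It also fixes our scales.

\begin{lemma}\label{l:affine}
There is $\theta=\theta(n)\leq\frac1{100}$ such that the following holds with $r_k=\theta^k$. Let $y\in B_1(p)$ and $f\in L^1(B_4(y))$. Let $E_k$ and $D_k$ be the infima of $\fint_{B_{4r_k}(y)}|f-h|$ over affine functions $h$ of $u$ and over harmonic functions $h$, respectively. Then
\[
E_k\leq\theta^{7k/4}E_0+C\sum_{j<k}\theta^{7(k-j)/4}D_j .
\]
\end{lemma}

\begin{proof}
We claim that every harmonic $h$ on $B_{4s}(y)$, $s\leq1$, admits an affine $a$ with
\[
\fint_{B_{4\theta s}(y)}|h-a(u)|\leq\theta^{7/4}\fint_{B_{4s}(y)}|h| .
\]
In $\RR^n$ Taylor's formula gives this with a factor $C_0(n)\theta^2$, and we fix $\theta$ with $C_0\theta^2<\theta^{7/4}$. Suppose the claim fails along a sequence with $\delta\to0$. Rescale so that $s=1$ and $\fint_{B_4}|h|=1$, and transform $u$ as in (B). By (I), a subsequence of the $h$ converges locally uniformly to some $\bar h$ on $B_4(0^n)$. For a test function $\psi$, volume convergence gives
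\[
0=\int h\,\Delta(\psi\circ u)=\int h\,q^{ab}\partial_a\partial_b\psi(u)\to\int\bar h\,\Delta\psi .
\]
So $\bar h$ is harmonic, which contradicts the choice of $\theta$.

Apply the claim to the difference of a harmonic and an affine approximation of $f$. This gives $E_{k+1}\leq\theta^{7/4}E_k+CD_k$, which we iterate.
\end{proof}

Let $|\cdot|_{y,k}$ be the Euclidean norm on the target of $u$ that (B) provides for $B_{20r_k}(y)$. Comparing averages of $q$ shows that, for $d(y,y')\leq r_k$,
\begin{align}\label{e:norms}
|\cdot|_{y,k},\quad|\cdot|_{y,k+1},\quad|\cdot|_{y',k}\quad\text{agree up to a factor }1+C\delta\leq\theta^{-1/4}.
\end{align}
To \emph{normalize at $(y,k)$} is to divide distances and $u$ by $r_k$ and to use coordinates orthonormal for $|\cdot|_{y,k}$. By (B) and (I) we then have $|\nabla u|\leq C$ on $B_{10}(y)$, and for affine $a$,
\begin{align}\label{e:coeff}
|a(u(y))|+|Da|\leq C\fint_{B_1(y)}|a(u)| .
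\end{align}

Curvature enters through the nonnegative quadratic form
\[
\gamma(f)=2\big|\nabla^2f-\tfrac{\Delta f}{n}g\big|^2+2\Ric(\nabla f,\nabla f)+2\delta|\nabla f|^2 .
\]
If $\Delta f=bn$ with $b$ constant, Bochner's formula reads
\begin{align}\label{e:bochner}
\gamma(f)=\Delta\big(|\nabla f|^2-2bf\big)+2\delta|\nabla f|^2 .
\end{align}
After normalizing, the coefficient $\delta$ in these two formulas becomes $\delta r_k^2$. We write $\gamma(u)$ for the matrix $(\gamma(u^a,u^b))$, and $A[v]=v^TAv$.

\begin{definition}
For $B=B_{r_k}(y)$ set
\[
\mu_B=r_k^{2-n}\int_B\gamma(u),\qquad H_B=q+G_B\gamma(u),\qquad
\beta_B=H_B(y)^{-1}\mu_BH_B(y)^{-1}.
\]
\end{definition}

The quadratic form $\beta_B$ on the target of $u$ does not depend on the choice of linear coordinates. By \eqref{e:bochner}, the matrix
\[
\hat H_B=H_B+\delta\,(u-u(y))(u-u(y))^T
\]
is harmonic on $B$. Normalize at $(y,k)$ and integrate $\gamma(u)=\Delta(q-I)+2\delta r_k^2q$ against a cutoff. With (III) and (I) this gives
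\begin{align}\label{e:small}
|\mu_B|\leq C\delta,\qquad |H_B-I|+|\nabla H_B|\leq C\delta\ \text{ on }\tfrac12B,\qquad|\beta_B|\leq C\delta .
\end{align}

The forms $\beta_B$ account for all the growth of the norms $|\cdot|_{y,k}$.

\begin{lemma}\label{l:sum}
Let $y,y_k\in B_1(p)$ with $d(y,y_k)<r_k/4$, and put $B^k=B_{r_k}(y_k)$. For all $K\geq0$ and $v\in\RR^n$,
\[
c|v|_{y,K}^2\leq|v|_{y,0}^2+\sum_{k<K}\beta_{B^k}[v]\leq C|v|_{y,K}^2 .
\]
In particular $|v|_{y,j}\leq C|v|_{y,k}$ whenever $j\leq k$.
\end{lemma}

\begin{proof}
Write $\mu_k,H_k,\beta_k$ for the matrices of $B^k$. Put $P_k=H_k(y)$ and $\|v\|_k^2=P_k^{-1}[v]$. By \eqref{e:small}, $\|v\|_k$ is comparable to $|v|_{y,k}$.

We have $B_{3r_{k+1}/4}(y)\subset B^{k+1}\subset\frac13B^k$. By (III) and the maximum principle, $r_k^{n-2}(G_{B^k}-G_{B^{k+1}})(y,\cdot)$ lies between $0$ and $C$ on $B^k$ and is at least $c$ on $B^{k+1}$. Hence
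\begin{align}\label{e:drop}
c\mu_{k+1}\leq P_k-P_{k+1}\leq C\mu_k,\qquad P_{k+1}\leq P_k\leq2P_{k+1}.
\end{align}
Next write $H_k=H_0-\sum_{j<k}(H_j-H_{j+1})$. Each difference is harmonic and nonnegative on $B^{j+1}$, so (I) bounds its variation between $y$ and $y_k$ by $C\theta^{k-j}(P_j-P_{j+1})$. Setting
\[
\Theta_k=\theta^kP_0+\sum_{j<k}\theta^{k-j}(P_j-P_k),
\]
we obtain from this, \eqref{e:small} and \eqref{e:drop} that
\begin{align}\label{e:theta}
\pm(H_k(y_k)-P_k)\leq C\Theta_k,\qquad\mu_k\leq C\Theta_k,\qquad\Theta_k\leq CP_k .
\end{align}

Let $\xi_k=P_k^{-1}v$. Diagonalizing two forms at a time gives, for $j<k$,
\[
(P_j-P_k)[\xi_k]\leq2^{k-j}\big(\|v\|_k^2-\|v\|_j^2\big),\qquad
\|v\|_{k+1}^2-\|v\|_k^2\leq2(P_k-P_{k+1})[\xi_k].
\]
For fixed $l=k-j$, the differences $\|v\|_k^2-\|v\|_{k-l}^2$ with $k<K$ sum to at most $l\|v\|_K^2$. Since also $P_0[\xi_k]\leq2^k\|v\|_k^2$, we get $\sum_{k<K}\Theta_k[\xi_k]\leq C\|v\|_K^2$.

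Finally $\beta_k[v]=\mu_k[\xi_k']$, where $\xi_k'-\xi_k=H_k(y_k)^{-1}(P_k-H_k(y_k))\xi_k$. By \eqref{e:theta} and \eqref{e:small}, $\mu_k[\xi_k'-\xi_k]\leq C\delta\,\Theta_k[\xi_k]$. Therefore
\[
c\big(\|v\|_{k+1}^2-\|v\|_k^2\big)-C\delta\,\Theta_k[\xi_k]\leq\beta_k[v]\leq C\Theta_k[\xi_k].
\]
Summing over $k<K$ proves the lemma.
\end{proof}

We now measure how far $M$ is from a cone with vertex $y$. Let $\rho_y=\frac12d(y,\cdot)^2$, whose Laplacian is a measure, and put
\[
W_k(y)=\delta r_k^2+r_k^{-n}|\Delta\rho_y-n|(B_{8r_k}(y)),\qquad
\eta_k(y)=\theta^{k/4}+\sum_{j\geq0}\theta^{|k-j|/4}W_j(y)^{1/2}.
\]
Let $\phi_{y,k}$ solve $\Delta\phi=n$ on $B_{8r_k}(y)$ with $\rho_y-\phi\in H^1_0$.

\begin{lemma}\label{l:cone}
For $y\in B_1(p)$ we have $\sum_kW_k(y)\leq C\delta$, and hence $\sum_k\eta_k(y)^2\leq C$. After normalizing at $(y,k)$, the function $\phi=\phi_{y,k}$ satisfies $|\nabla\phi|\leq C$ on $B_6(y)$ and
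\[
\int_{B_8(y)}\big(|\rho_y-\phi|+|\nabla(\rho_y-\phi)|\big)+\int_{B_6(y)}\gamma(\phi)\leq CW_k(y).
\]
\end{lemma}

\begin{proof}
By Laplacian comparison, $\lambda=n+2\delta\rho_y-\Delta\rho_y$ is a nonnegative measure. Fix a smooth nonincreasing $\psi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $V(t)=t^{-n}\int\psi(d(y,\cdot)/t)$, integration by parts gives
\[
tV'(t)=t^{-n}\int\psi(d(y,\cdot)/t)\,(\Delta\rho_y-n)\leq C\delta t^2-t^{-n}\lambda(B_t(y)).
\]
By (A), $V$ varies by at most $C\delta$ on $(0,16]$. Integrating against $dt/t$ bounds $\sum W_k$, and Young's convolution inequality bounds $\sum\eta_k^2$.

Now normalize and put $e=\rho_y-\phi$. The $L^1$ bounds on $e$ and $\nabla e$ follow from (III). The maximum principle and (III) give $|\phi|\leq C$, so $\int|\nabla e|^2=-\int e\Delta e\leq CW_k$. The gradient bound is (I) for the harmonic function $\phi-nt^2/2$ on $B_8(y)\times\RR$. Since $|\nabla\rho_y|^2=2\rho_y$, the function
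\[
|\nabla\phi|^2-2\phi=|\nabla e|^2-2\langle\nabla\rho_y,\nabla e\rangle+2e
\]
has $L^1$ norm at most $CW_k$. Integrating \eqref{e:bochner} against a cutoff finishes the proof.
\end{proof}

A cone with two vertices splits off the line through them, and $u$ does not degenerate along that line. The next lemma makes this quantitative.

\begin{lemma}\label{l:direction}
Let $y,y'\in B_1(p)$ with $d(y,y')\leq r_k$, and let $B=B_{r_k}(y)$. Then
\[
\beta_B[u(y')-u(y)]\leq Cr_k^2\big(\eta_k(y)+\eta_k(y')\big)^2 .
\]
\end{lemma}

\begin{proof}
Write $x=u(y)$, $x'=u(y')$, $w=x'-x$ and $\eta=\eta_k(y)+\eta_k(y')$. By \eqref{e:small} we may assume that $\eta$ is below a small dimensional constant.

\emph{Step 1: the radial field is almost linear in $u$.} Let $f=\langle\nabla\rho_y,\nabla u\rangle$, and normalize at $(y,j)$. By Lemma \ref{l:cone}, $f$ is within $CW_j$ of $\tilde f=\langle\nabla\phi_{y,j},\nabla u\rangle$ in $L^1(B_4(y))$. Polarizing \eqref{e:bochner} gives $\Delta\tilde f=\gamma(\phi_{y,j},u)-2\delta r_j^2\tilde f$, which has $L^1$ norm at most $CW_j^{1/2}$ by Cauchy-Schwarz. By (III), $f$ is then within $CW_j^{1/2}$ of a harmonic map.

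In the original units this says $D_j\leq Cr_jW_j^{1/2}$ in the norm $|\cdot|_{y,j}$. Also $E_0\leq C$. For every $l$, Lemma \ref{l:affine} and \eqref{e:norms} now give an affine map $a_l$ with
\[
\fint_{B_{4r_l}(y)}|f-a_l(u)|_{y,l}\leq Cr_l\eta_l(y).
\]
By \eqref{e:coeff} we have $|a_l(x)-a_{l+1}(x)|_{y,l}\leq Cr_l\eta_l(y)$ and $|a_l(x)|_{y,l}\leq Cr_l$. We sum over $l\geq k$, using \eqref{e:norms} and $\eta_l\leq\theta^{-(l-k)/4}\eta_k$, and find $|a_k(x)|_{y,k}\leq Cr_k\eta$.

Normalize at $(y,k)$, and put $Z=\nabla\phi_{y,k}$ and $Z'=\nabla\phi_{y',k}$. Let $O(\eta)$ denote an error of norm at most $C\eta$ in $L^1(B_3(y))$. The above, applied at $y$ and at $y'$, gives matrices $\Lambda=I+S$ and $\Lambda'=I+S'$ with
\begin{align}\label{e:linear}
Zu=\Lambda(u-x)+O(\eta),\qquad Z'u=\Lambda'(u-x')+O(\eta).
\end{align}
Both $S$ and $S'$ are small. Indeed, on $B_8(y)$ the function $e=\rho_y-\frac12|u-x|^2$ is bounded by $C\delta$, and $\Delta e$ has mass at most $C\delta$. So $\int\zeta|\nabla e|^2=\frac12\int e^2\Delta\zeta-\int\zeta e\Delta e\leq C\delta^2$ for a cutoff $\zeta$, and $f=u-x+O(\delta)$. By \eqref{e:coeff}, $|S|\leq C(\delta+\eta)\leq\frac14$. The same holds for $S'$.

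\emph{Step 2: $Z-Z'$ is almost the translation by $w$.} By Lemma \ref{l:cone}, $Z$ and $Z'$ are bounded, and $\nabla Z$ and $\nabla Z'$ equal $I+O(\eta)$. Thus $[Z,Z']=Z-Z'+O(\eta)$, and so
\[
Z(Z'u)-Z'(Zu)=Zu-Z'u+O(\eta).
\]
Substitute \eqref{e:linear} and pair with a Lipschitz map $\psi$ supported in $B_3(y)$. Since $\operatorname{div}Z=\operatorname{div}Z'=n$, derivatives that fall on the errors can be moved to $\psi$. The result is
\[
\Big|\int\psi\cdot A(u)\Big|\leq C\eta\sup(|\psi|+|\nabla\psi|),\qquad A(z)=S'\Lambda(z-x)-S\Lambda'(z-x').
\]
Taking $\psi=\zeta A(u)$ and using \eqref{e:coeff} gives $|DA|+|A(x)|\leq C\eta$. Now
\[
DA=(S'-S)+(S'-S)S-S(S'-S),\qquad A(x)=S\Lambda'w .
\]
Because $|S|\leq\frac14$, the first identity gives $|S'-S|\leq C\eta$. The second then gives $|\Lambda Sw|\leq C\eta$, so $|Sw|\leq C\eta$. Returning to \eqref{e:linear}, we get
\begin{align}\label{e:translation}
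(Z-Z')u=w+O(\eta).
\end{align}

\emph{Step 3: $Z-Z'$ is almost the gradient of a linear function of $u$.} Apply Lemma \ref{l:affine}, in the original units, to $\rho_y-\rho_{y'}$. For $j\leq k$ this function is bounded by $Cr_jr_k$ on $B_{4r_j}(y)$. Its mean distance there from the harmonic function $\phi_{y,j}-\phi_{y',j}$ is at most $Cr_j^2(W_j(y)+W_j(y'))$. The geometric mean of these two bounds is
\[
D_j\leq Cr_j^{3/2}r_k^{1/2}\big(W_j(y)+W_j(y')\big)^{1/2}.
\]
Since $E_0\leq Cr_k$, we obtain $E_k\leq Cr_k^2\eta$.

Normalize at $(y,k)$ again. We have found $\xi\in\RR^n$ such that the harmonic function $h=\phi_{y,k}-\phi_{y',k}-\xi\cdot u$ is within $C\eta$ of a constant in $L^1(B_4(y))$. By (I), $|\nabla h|\leq C\eta$ on $B_3(y)$, and in particular $|\xi|\leq C$. By \eqref{e:bochner} and (II), $\int_B\gamma(h)\leq C\eta^2$. Together with Lemma \ref{l:cone} and \eqref{e:translation} this gives
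\[
\mu_B[\xi]\leq C\eta^2,\qquad q\xi=w+O(\eta).
\]
By Cauchy-Schwarz, $\int_B|\gamma(u)\xi|\leq C\eta$. So by (III) the harmonic map $\hat H_B\xi-w$ has norm at most $C\eta$ in $L^1(B)$, and (I) gives $|H_B(y)\xi-w|\leq C\eta$. Hence
\[
\beta_B[w]=\mu_B[H_B(y)^{-1}w]\leq2\mu_B[\xi]+C\eta^2\leq C\eta^2 .\qedhere
\]
\end{proof}

We can now define the components of the embedding. Let $X=B_{1/200}(p)$, and take $|\cdot|_{p,0}$ as the standard norm on the target of $u$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac1{20}]$ and to $0$ on $[\frac1{10},\infty)$.

\begin{definition}
For each $k\geq0$ choose a maximal $r_k/100$-separated subset of $X$, whose points are said to have generation $k$. List all these points as $z_1,z_2,\dots$, in order of nondecreasing generation $k(i)$. With $k=k(i)$, let $U_i=B_{r_k/8}(z_i)$, and choose $y_i\in U_i$ with $\eta_k(y_i)\leq2\inf_{U_i}\eta_k$. For $x\in\RR^n$ put
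\[
L_i=\big(\beta_{B_{r_k}(y_i)}\big)^{1/2},\qquad a_i(x)=L_i(x-u(y_i)),\qquad
\chi_i(x)=\chi\big(|x-u(z_i)|_{z_i,k}/r_k\big).
\]
Define $\Phi_i=(\chi_ia_i)\circ u$ on $U_i$ and $\Phi_i=0$ elsewhere.
\end{definition}

By doubling, $U_i$ meets at most $C$ of the sets $U_l$ of any one generation $\leq k(i)$. By (B),
\begin{align}\label{e:margin}
\Phi_i(y)\neq0\quad\text{implies}\quad B_{r_{k(i)}/50}(y)\subset U_i .
\end{align}

Fix distinct $y,y'\in X$. Write $t=d(y,y')$, $x=u(y)$, $x'=u(y')$, $w=x'-x$ and $b_i=\Phi_i(y')-\Phi_i(y)$. Choose $K\geq1$ with $r_K<100t\leq r_{K-1}$, and set
\[
J=\{i:\ k(i)<K,\ y,y'\in U_i\},\qquad\sigma_i=|L_iw|+t\,|a_i(x)|/r_{k(i)} .
\]
By \eqref{e:margin}, $b_i=0$ if $k(i)<K$ and $i\notin J$. The following lemma therefore shows that $(u,\Phi_1,\Phi_2,\dots)$ is a bi-Lipschitz map of $X$ into $\ell^2$.

\begin{lemma}\label{l:hilbert}
We have $|w|\leq Ct$, and $|b_i|\leq C\sigma_i$ for $i\in J$. Moreover
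\[
\sum_{i\in J}\sigma_i^2\leq Ct^2,\qquad|w|^2+\sum_{i\in J}|b_i|^2\geq ct^2,\qquad
\sum_{k(i)\geq K}|b_i|\leq C\sqrt\delta\,t .
\]
\end{lemma}

\begin{proof}
By (B), $|w|_{y,K}$ is comparable to $t$. By Lemma \ref{l:sum}, $|w|_{y,k}\leq Ct$ for all $k\leq K$. The bound on $b_i$ now follows from
\[
b_i=(\chi_i(x')-\chi_i(x))\,a_i(x)+\chi_i(x')L_iw .
\]
In each generation $k<K$ some $z_i$ lies within $r_k/100$ of $y$. This $i$ belongs to $J$ and has $\chi_i(x)=\chi_i(x')=1$, so $b_i=L_iw$. Lemma \ref{l:sum}, applied to the corresponding centers $y_i$, gives the lower bound.

Next choose in each generation the $i\in J$ that maximizes $|L_iw|$. The same lemma gives $\sum_J|L_iw|^2\leq Ct^2$. By Lemma \ref{l:direction} and the choice of $y_i$, we have $|a_i(x)|\leq Cr_{k(i)}\eta_{k(i)}(y)$ for $i\in J$. Lemma \ref{l:cone} then completes the bound on $\sum\sigma_i^2$.

Finally $|\Phi_i|\leq C\sqrt\delta\,r_{k(i)}$ by \eqref{e:small}, which gives the last estimate.
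\end{proof}

It remains to reduce the dimension.

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $m=m(n)\geq1$ be an integer to be fixed. We choose linear isometric embeddings $\nu_i:\RR^n\to\RR^N$ one at a time, and set
\[
F=\Big(u,\ \sum_i\nu_i\Phi_i\Big):X\to\RR^n\times\RR^N .
\]
Given $i$, let $A_i=\{l:\ k(l)\leq k(i)-m,\ U_i\subset U_l\}$. For $l\in A_i$ let $T_{li}$ be the first order Taylor polynomial of $\chi_l$ at $u(z_i)$. Then
\[
\Pi_i=\sum_{l\in A_i}T_{li}\,\nu_la_l:\RR^n\to\RR^N
\]
is a polynomial of degree at most two. However many terms it has, its values span a space of dimension at most $\binom{n+2}{2}$. We require the range of $\nu_i$ to be orthogonal to
\begin{enumerate}
\item the values of $\Pi_i$, and
\item the range of $\nu_l$ for each $l<i$ with $k(l)>k(i)-m$ and $U_l\cap U_i\neq\emptyset$.
\end{enumerate}
These span at most $Cm$ dimensions, so the choice is possible with $N=N(n,m)$.

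Let $y,y'$ be as in Lemma \ref{l:hilbert} and let $i\in J$, so that $A_i\subset J$. If $l\in J$, $l<i$ and $l\notin A_i$, then either the second requirement applies to $l$, or $b_l=0$ by \eqref{e:margin}. The first requirement lets us subtract $\Pi_i(x')-\Pi_i(x)$. With $R_l=\chi_l-T_{li}$ we get
\[
\sum_{l\in J,\,l<i}\langle\nu_ib_i,\nu_lb_l\rangle
=\sum_{l\in A_i}\Big\langle\nu_ib_i,\ \nu_l\big((R_l(x')-R_l(x))\,a_l(x)+R_l(x')L_lw\big)\Big\rangle .
\]
Put $k=k(i)$ and $j=k(l)$. By (B), \eqref{e:norms} and the last assertion of Lemma \ref{l:sum}, in the norm $|\cdot|_{z_l,j}$ the points $x,x'$ lie within $Cr_k$ of $u(z_i)$ and within $Ct$ of each other. In this norm $|D^2\chi_l|\leq Cr_j^{-2}$, so
\[
|R_l(x')-R_l(x)|\leq C\theta^{k-j}\,t/r_j,\qquad|R_l(x')|\leq C\theta^{2(k-j)} .
\]
The term with index $l$ is thus at most $C\theta^{k-j}\sigma_i\sigma_l$ in absolute value. Since $J$ has at most $C$ indices in each generation,
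\[
\bigg|\,\Big|\sum_{i\in J}\nu_ib_i\Big|^2-\sum_{i\in J}|b_i|^2\bigg|
\leq C\sum_{i\in J}\sum_{l\in A_i}\theta^{k(i)-k(l)}\sigma_i\sigma_l\leq C\theta^mt^2 .
\]
The constants here and in Lemma \ref{l:hilbert} do not depend on $m$ or $\delta$. Taking $m$ large and $\delta$ small, we conclude that
\[
c\,d(y,y')\leq|F(y')-F(y)|\leq C\,d(y,y')\qquad\text{for all }y,y'\in X .
\]

This fixes $\delta$, and with it $\bar\epsilon$, $\bar r$ and $\kappa$. Apply the construction to the rescaled $M_\alpha$ and pass to a limit by Arzel\`a-Ascoli. With $s=\kappa r/200$, every ball $B_s(z)\subset Y$ centered in $\cR_{\epsilon,r}(Y)$ then has a bi-Lipschitz map $F_z$ into $\RR^{n+N}$. Extend each coordinate of $F_z$ to a Lipschitz function on $Y$.

A bounded set $U\subset\cR_{\epsilon,r}(Y)$ is covered by finitely many balls $B_{s/3}(z)$ with $z\in U$. The maps $F_z$ and $d(z,\cdot)$ for these centers together form a Lipschitz map into a Euclidean space. Let $y,y'\in U$ with $y\in B_{s/3}(z)$. If $y'\in B_s(z)$, then $F_z$ separates them by $c\,d(y,y')$. Otherwise $d(z,y')-d(z,y)\geq\frac12d(y,y')$. So the map is bi-Lipschitz on $U$. A compact uniform Reifenberg space equals $\cR_{\bar\epsilon,r}(Y)$ for some $r\leq\bar r$, which gives the last assertion.
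\end{proof}

\section{Proof of Theorem 1.2}

This section is not used in the proof of Theorem \ref{t:main}. Let $Z=\prod_{k\geq1}\mathbb F_2^k$, with the product of the uniform probability measures. For distinct $x,x'\in Z$ put $d(x,x')=4^{-k}$, where $k$ is the first index with $x_k\neq x_k'$. Let $X$ be the disjoint union of two copies of $Z$. For $x$ and $z$ in different copies define
\[
d(x,z)=1+\frac14\sum_{k\geq1}4^{-k}(-1)^{x_k\cdot z_k}\in\Big[\frac{11}{12},\frac{13}{12}\Big].
\]
If $x,x'$ lie in one copy and $z$ in the other, then $|d(x,z)-d(x',z)|\leq\frac23d(x,x')$ and $d(x,x')\leq\frac14$. So $d$ is a metric, $X$ is compact, and the measure has full support.

The map $x\mapsto d(x,\cdot)\in L^2(X)$ is Lipschitz by the triangle inequality. Suppose $x,x'$ lie in one copy and $d(x,x')=4^{-k}$. On the other copy, $d(x,\cdot)-d(x',\cdot)$ is a sum of independent random variables. The $k$th is $4^{-k-1}$ times a difference of two distinct characters, so its variance is at least $4^{-2k-2}$. Hence $\|d(x,\cdot)-d(x',\cdot)\|_{L^2}\geq\frac14d(x,x')$. If $x$ and $z$ lie in different copies, then $d(z,\cdot)-d(x,\cdot)\geq\frac23\geq\frac12d(x,z)$ on the copy containing $x$. The map is therefore bi-Lipschitz.

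For every $k$, however, $X$ contains $2^k$ points at mutual distance $4^{-k}$. An embedding into $\RR^N$ with distortion $L$ would force $2^k\leq(2L+1)^N$ by comparing volumes, which fails for large $k$.\qed

\end{document}
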